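# The $L_p$ Minkowski problem for log-concave functions: all real $p$ and measures without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, for every $p\in\mathbb R$, the $L_p$ Minkowski problem for log-concave functions posed by Fang, Xing and Ye. A nonzero finite Borel measure $\nu$ on $\mathbb R^n$ is a multiple of an $L_p$ surface area measure if and only if $\int(1+|y|)^p\,d\nu<\infty$, and for $p\ne0$ the multiple can be taken to be $1$. We then study the finer problem in which the spherical $L_p$ surface area measure is also prescribed. For $p>1$ and data with finite $p$-th moment, we give a necessary and sufficient condition for solvability and show that the solutions form a single curve. For $0<p<1$, and for $p\le0$ with zero spherical datum, we determine which non-degenerate data admit a solution. No symmetry is assumed in these results.

*Mathematics Subject Classification:* 26B25, 52A40, 35J96.

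## 1 Introduction and overview of the main results

Log-concave functions are the functions $f=e^{-\varphi}$ with $\varphi:\mathbb R^n\to\mathbb R\cup\{+\infty\}$ convex. In their geometry, the total mass $J(f)=\int f\,dx$ replaces the volume and the Fenchel conjugate $h_f=\varphi^*$ replaces the support function. By the work of Colesanti and Fragalà [CF] and Rotem [R1, R2], the first variation of $J$ is represented by two measures. One is the moment measure $\mu(f,\cdot)$ on $\mathbb R^n$. The other is a measure $\sigma(f,\cdot)$ on $S^{n-1}$, which vanishes exactly when $f$ is essentially continuous. Cordero-Erausquin and Klartag [CK] characterized the moment measures of essentially continuous functions, and Falah and Rotem [FR] characterized all pairs $(\mu(f,\cdot),\sigma(f,\cdot))$.

Following Lutwak's theory for convex bodies [L], Fang, Xing and Ye [FXY] defined the $L_p$ surface area measure
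$$\mu_p(f,\cdot)=h_f^{1-p}\mu(f,\cdot)\big|_{\Omega_f},\qquad \Omega_f=\{0<h_f<\infty\},$$
when $h_f$ is non-negative and coercive. They asked which finite measures $\nu$ have the form $\tau\mu_p(f,\cdot)$, for $p\in\mathbb R$ [FXY, Problem 6.2]. Their main theorem concerns $p>1$ and even measures with finite $p$-th moment that are not concentrated on a proper subspace. It has a further hypothesis that excludes all compactly supported measures, and it gives $\nu=\tau\mu_p(f,\cdot)$ only on the unknown set $\Omega_f$.

Rotem [R1] proved an existence theorem for even measures when $0<p<1$. Later work treats other functionals under the usual Asplund sum [HLXZ, FYZZ, BHL] and weakens the hypotheses of the $L_p$ variational formula [SZ]. We know of no earlier existence theorem for $p\le0$, or for non-even measures when $p\neq1$.

Section 3 answers the question of [FXY] for all $p$. Theorem 3.1 states that *a nonzero finite Borel measure $\nu$ equals $\tau\mu_p(f,\cdot)$ on all of $\mathbb R^n$, for some $f$ and $\tau>0$, if and only if*
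$$\int_{\mathbb R^n}(1+|y|)^p\,d\nu(y)<\infty,\tag{1.1}$$
*and one may take $\tau=1$ whenever $p\ne0$.* Condition (1.1) is automatic for $p\le0$.

That question leaves $\sigma(f,\cdot)$ free, and our proof uses this freedom. In Sections 4 and 5 we also prescribe the spherical $L_p$ measure $\omega$. For $p>1$ and under (1.1), Theorem 4.2 states that *a solution exists if and only if $\nu$ and $\omega$ are not concentrated on a common closed half-space whose boundary contains the origin; the solutions then form one curve, and each is determined by its total mass.* The same theorem shows that $\tau$ can no longer be removed: *if $\omega=0$ and $\nu$ also has finite $n$-th moment, there are at least two solutions for $\tau$ below a threshold and none above it.* For $p<1$, Theorem 5.1 states that *non-degenerate data, with $\omega=0$ if $p\le0$, admit a solution if and only if (1.1) holds.*

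For even measures these theorems give Corollary 5.5, valid for all real $p$: *$\nu=\tau\mu_p(f,\cdot)$ for an even, essentially continuous $f$ with $f(o)>1$ if and only if (1.1) holds and $\nu$ is not concentrated on a proper subspace.*

All our proofs rest on the case $p=1$ in [FR]. Section 3 uses a fixed point argument. Section 4 uses the functional of [FXY], which goes back to [CK], with a spherical term added. In Section 5 we minimize over surface area measures instead of functions, and recover the position and height of $f$ as a Lagrange multiplier. When $d\nu=w\,dy$, the functions $h=h_f$ obtained are weak solutions, on $\Omega_f$, of
$$\tau\,h^{1-p}e^{h-\langle y,\nabla h\rangle}\det\nabla^2h=w .$$

## 2 Preliminaries and notations

We write $o$ for the origin of $\mathbb R^n$, $B_r$ for the closed ball of radius $r$ about $o$, $\chi_U$ for the characteristic function of $U$, and $t_+=\max\{t,0\}$. The letters $c,C$ denote positive constants that may change from line to line.

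Let $\mathrm{LC}$ be the class of upper semi-continuous log-concave $f=e^{-\varphi}$ with $0<J(f)<\infty$. Each such $f$ satisfies $f\le Ce^{-c|x|}$. Let $K_f$ be the support of $f$. The function $h_f$ is coercive exactly when $o\in\operatorname{int}K_f$. The measure $\mu(f,\cdot)$ is the image of $f\,dx$ under $\nabla\varphi$, and $\sigma(f,\cdot)$ is the image of $f\,d\mathcal H^{n-1}|_{\partial K_f}$ under the Gauss map of $K_f$.

As in [U, FR], we treat the two measures together. Put
$$X=(\mathbb R^n\times\{1\})\cup(S^{n-1}\times\{0\})\subset\mathbb R^{n+1},$$
with points $z=(y,s)$. Note that $|z|\ge1$ on $X$. A pair of measures on $\mathbb R^n$ and $S^{n-1}$ is regarded as one measure on $X$. We call it *even* if it is invariant under $(y,s)\mapsto(-y,s)$, and *non-degenerate* if it is not concentrated on $\{\langle\theta,y\rangle=0\}$ for any $\theta\in S^{n-1}$.

For $f\in\mathrm{LC}$, let
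$$m_f=\frac{(\mu(f,\cdot),\sigma(f,\cdot))}{J(f)},\qquad P_f=\{(x,t)\in\mathbb R^{n+1}:t\le\log f(x)\}.$$
The set $P_f$ is closed and convex with nonempty interior, and $J(f)=\int_{P_f}e^t\,dx\,dt$. Its support function $H_f$ satisfies $H_f(y,1)=h_f(y)$ and $H_f(u,0)=h_{K_f}(u)$.

Let $\mathbf n$ be the outer unit normal of $P_f$. Splitting $\partial P_f$ into its graph part and its vertical part gives
$$J(f)\int_XF\,dm_f=\int_{\partial P_f}F(\mathbf n(x,t))\,e^t\,d\mathcal H^n\tag{2.1}$$
for every positively $1$-homogeneous Borel function $F$ with values in $[0,\infty]$.

We use two subclasses:

- $\mathrm{LC}_o$ consists of those $f$ with $f(o)\ge1$. Equivalently, $0\in P_f$, or $H_f\ge0$ on $X$, or $h_f\geq 0$.
- $\mathrm{LC}_{(o)}$ consists of those $f$ with $f>1$ near $o$. Equivalently, $0\in\operatorname{int}P_f$. In this case $H_f\ge c|z|$.

For $\xi=(x_0,t_0)$, let $f^\xi(x)=e^{t_0}f(x-x_0)$. Then
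$$H_{f^\xi}=H_f+\langle\xi,\cdot\rangle,\qquad \log J(f^\xi)=\log J(f)+t_0,\qquad m_{f^\xi}=m_f.\tag{2.2}$$

Let $\mathcal M$ be the set of Borel measures on $X$ with $\int|z|\,dm<\infty$. Let $\mathcal M_c\subset\mathcal M$ consist of those with $\int z\,dm=(o,1)$, and let $\mathcal M_a$ consist of the non-degenerate members of $\mathcal M_c$. For $m\in\mathcal M_a$,
$$\langle\xi,z\rangle=0\ \ m\text{-a.e.}\quad\Longrightarrow\quad\xi=0.\tag{2.3}$$
Indeed, integration gives $t_0=0$, and non-degeneracy then gives $x_0=o$.

We write $m_k\to m$ if $\int F\,dm_k\to\int F\,dm$ for all continuous positively $1$-homogeneous $F$ on $\mathbb R^n\times[0,\infty)$. This is the cosmic convergence of [FR]. It amounts to weak convergence of the measures $|z|m_k$ once $X$ is identified with the closed upper hemisphere by $z\mapsto z/|z|$. Hence every sequence with $\int|z|\,dm_k$ bounded has a convergent subsequence.

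In $\mathrm{LC}$, $f_k\to f$ means epi-convergence of $-\log f_k$ to $-\log f$.

**Theorem 2.1** ([FR, Theorems 1.5 and 1.10]). *One has $\mathcal M_a=\{m_f:f\in\mathrm{LC}\}$, and $m_f=m_g$ if and only if $g=f^\xi$ for some $\xi$. If $J(f_k)=J(f)=1$ and $m_{f_k}\to m_f$, then suitable translates of $f_k$ converge to $f$.*

In particular, if $m_f$ is even and $f$ has barycenter $o$, then $f$ is even.

The next statement combines [CF, Proposition 3.11 and Theorem 5.1] with the first variation formula [R2, Theorem 1.5]. By (2.2), the inequality and its equality case reduce to the case $J(f)=J(g)$.

**Theorem 2.2.** *For $f,g\in\mathrm{LC}$, the function $H_f$ is $m_f$-integrable, and*
$$\int H_f\,dm_f=n+\frac1{J(f)}\int f\log f\,dx\le n+\log\max f,\tag{2.4}$$
$$\int H_g\,dm_f-\log J(g)\ \ge\ \int H_f\,dm_f-\log J(f).\tag{2.5}$$
*Equality holds in (2.5) if and only if $g=f^\xi$ for some $\xi$.*

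We also need some standard facts on epi-convergence.

**Lemma 2.3.** *i) If $f_k\to f$ in $\mathrm{LC}$, then the convergence is locally uniform off $\partial K_f$, and $f_k\le Ce^{-c|x|}$ uniformly in $k$. Consequently the total masses and barycenters converge, each point of $\operatorname{int}P_f$ lies in $P_{f_k}$ for large $k$, and $H_f\le\liminf H_{f_k}$.*

*ii) A sequence in $\mathrm{LC}$ with $f_k\le Ce^{-c|x|}$ and $\inf J(f_k)>0$ has a subsequence converging in $\mathrm{LC}$.*

*Proof.* The first sentence of i) is [RW, Theorem 7.17] together with the uniform cone property [CLM], and the second follows from it.

For ii), a subsequence of $-\log f_k$ epi-converges to a lower semi-continuous convex function $-\log f$, with $f\le Ce^{-c|x|}$ [RW, Theorems 7.6 and 7.17]. Since $\limsup f_k\le f$, Fatou's lemma gives $J(f)>0$. ∎

## 3 A characterization of the $L_p$ surface area measures

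The following theorem solves [FXY, Problem 6.2]. Statement (b) is the property asked about there. We regard $\mu_p(f,\cdot)$ as a measure on $\mathbb R^n$ that vanishes off $\Omega_f$.

**Theorem 3.1.** *Let $p\in\mathbb R$ and let $\nu$ be a nonzero finite Borel measure on $\mathbb R^n$. The following are equivalent.*

*(a) Condition (1.1) holds.*

*(b) There are $\tau>0$ and $f\in\mathrm{LC}_o$ with $h_f$ coercive such that $\nu=\tau\mu_p(f,\cdot)$ or, when $p>1$, such that $h_f^{p-1}\nu=\tau\mu_1(f,\cdot)$.*

*(c) There are $\tau>0$ and a compactly supported $f\in\mathrm{LC}_{(o)}$ (so that $\Omega_f=\mathbb R^n$) with $\nu=\tau\mu_p(f,\cdot)$.*

*In (c) one may take $\tau=1$ if $p\ne0$, or if $p=0$ and $\int\log(1+|y|)\,d\nu<\infty$.*

The proof needs uniform bounds for a compact family of solutions to the problem with $p=1$. Let $\varsigma$ be the uniform probability measure on $S^{n-1}$, and put
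$$\mathcal Q=\Big\{m\in\mathcal M_c:\ \int|z|\,dm\le3,\ \ m\ge(0,\varsigma/2)\Big\}.$$
This is a sequentially compact subset of $\mathcal M_a$. For $m\in\mathcal Q$, let $g_m\in\mathrm{LC}$ be the unique function with $m_{g_m}=m$, total mass $1$ and barycenter $o$.

**Lemma 3.2.** *There are $0<r\le\frac12$ and $R\ge2$, depending only on $n$, such that*
$$r|y|-R\le h_{g_m}(y)\le R|y|+R\qquad(m\in\mathcal Q,\ y\in\mathbb R^n).$$
*If $m_k\to m$ in $\mathcal Q$, then $h_{g_{m_k}}\to h_{g_m}$ locally uniformly.*

*Proof.* Let $m_k\to m$ in $\mathcal Q$. By Theorem 2.1, translates of $g_{m_k}$ converge to $g_m$. Their barycenters tend to $o$, so the translation vectors tend to $o$ and $g_{m_k}\to g_m$. The barycenter of $g_m$ is interior to its support. Lemma 2.3 and the compactness of $\mathcal Q$ therefore give $r,R$ with
$$e^{-R}\chi_{B_r}\le g_m\le e^R\qquad\text{for all }m\in\mathcal Q.$$

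Next let $g=g_m$ attain its maximum at $x_0$, and let $x\in K_g$. The function $H_g-\langle(x_0,\log g(x_0)),\cdot\rangle$ is non-negative on $X$, and at $(u,0)$ it is at least $\langle x-x_0,u\rangle_+$. Integrating against $m$ and using (2.4), we get
$$\frac12\int\langle x-x_0,u\rangle_+\,d\varsigma(u)\le n.$$
So the diameter of $K_g$ is bounded in terms of $n$. After enlarging $R$, we have $e^{-R}\chi_{B_r}\le g_m\le e^R\chi_{B_R}$, which gives the stated bounds.

Finally, conjugation preserves epi-convergence [RW, Theorem 11.34], and epi-convergence of convex functions to a finite limit is locally uniform [RW, Theorem 7.17]. ∎

*Proof of Theorem 3.1.* Clearly (c) implies (b). To see that (b) implies (a), we may assume $p>0$. Either identity in (b) gives $\int h_f^p\,d\nu\le\tau\int h_f\,d\mu(f,\cdot)$, which is finite by (2.4). Coercivity gives $h_f\ge c|y|-C$, and (1.1) follows.

Now assume (a). For $0<\eta\le1$ set
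$$I(\eta)=\int\eta|y|\,(1+\eta|y|)^{p-1}\,d\nu(y).$$

**Claim.** There are $T_0,\delta_0>0$, depending only on $n,p,\nu$, such that (c) holds with $\tau=e^{-T}\eta^{-n}$ whenever $T\ge T_0$, $0<\eta\le1$ and $TI(\eta)\le\delta_0$.

Put $\varepsilon=T\eta$. Let $\mathcal K$ be the set of convex functions $h$ on $\mathbb R^n$ with
$$rT(1+\eta|y|)\le h(y)\le RT(1+\eta|y|).$$
It is a nonempty convex subset of $C(\mathbb R^n)$, compact for locally uniform convergence.

For $h\in\mathcal K$, let $Z_h=\int h^{p-1}d\nu$, and let $\mu_h$ be the image of $Z_h^{-1}h^{p-1}\nu$ under $y\mapsto\varepsilon y$. The integral $\int(1+\eta|y|)^{p-1}d\nu$ lies between the two positive finite numbers $\nu(\mathbb R^n)$ and $\int(1+|y|)^{p-1}d\nu$. Hence, with $C=C(n,p,\nu)$,
$$C^{-1}T^{p-1}\le Z_h\le CT^{p-1},\qquad \int|y|\,d\mu_h\le C\,TI(\eta).\tag{3.1}$$

Take $\delta_0=1/(2nC)$. The barycenter $b_h$ of $\mu_h$ then satisfies $|b_h|\le1/(2n)$. Thus
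$$d\sigma_h(u)=(1-n\langle b_h,u\rangle)\,d\varsigma(u)$$
defines a probability measure with $\sigma_h\ge\varsigma/2$ and barycenter $-b_h$. It follows that $m(h)=(\mu_h,\sigma_h)\in\mathcal Q$. Define
$$f_h(x)=\tau^{-1}\varepsilon^{-n}Z_h\,g_{m(h)}(x/\varepsilon).$$
A change of variables, with $\tau^{-1}\varepsilon^{-n}=e^TT^{-n}$, gives
$$\tau\mu(f_h,\cdot)=h^{p-1}\nu,\qquad h_{f_h}(y)=T+\log(T^{-n}Z_h)+h_{g_{m(h)}}(T\eta y).\tag{3.2}$$

By (3.1) we can choose $T_0$ so that $|\log(T^{-n}Z_h)|+R\le T/2$ for $T\ge T_0$. Lemma 3.2 then gives
$$T/2+rT\eta|y|\le h_{f_h}(y)\le3T/2+RT\eta|y|,$$
so $h\mapsto h_{f_h}$ maps $\mathcal K$ into itself.

If $h_k\to h$ in $\mathcal K$, then $m(h_k)\to m(h)$ by dominated convergence, because $(1+|y|)h_k^{p-1}$ is bounded by a fixed multiple of $(1+|y|)^p$. The map is therefore continuous, by Lemma 3.2. The Schauder–Tychonoff theorem provides $h\in\mathcal K$ with $h=h_{f_h}$. The bounds defining $\mathcal K$ show that $f_h$ is compactly supported and lies in $\mathrm{LC}_{(o)}$. Now (3.2) proves the Claim.

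By dominated convergence, $I(\eta)\to0$ as $\eta\to0$. Taking $T=T_0$ and $\eta$ small proves (c).

To obtain $\tau=1$ we need $\eta=e^{-T/n}$. By Fubini's theorem,
$$\frac1n\int_0^\infty I(e^{-T/n})\,dT=\int_0^1I(\eta)\frac{d\eta}\eta=\int_{\mathbb R^n}\int_0^{|y|}(1+t)^{p-1}\,dt\,d\nu(y).$$
The right side equals $\frac1p\int((1+|y|)^p-1)\,d\nu$ if $p\ne0$, and $\int\log(1+|y|)\,d\nu$ if $p=0$. When it is finite, $\liminf_{T\to\infty}TI(e^{-T/n})=0$, and the Claim applies with $\tau=1$. ∎

## 4 The $L_p$ Minkowski problem for pairs of measures: $p>1$

We now prescribe the spherical measure as well. In the rest of the paper, $\gamma=(\nu,\omega)$ is a finite Borel measure on $X$ with $\nu\ne0$.

**Problem 4.1.** *Given $\gamma$ and $p\ne1$, find $f\in\mathrm{LC}_o$ and $\tau>0$ such that*
$$h_f^{p-1}\nu=\tau\mu(f,\cdot),\qquad h_{K_f}^{p-1}\omega=\tau\sigma(f,\cdot)\qquad\text{if }p>1,$$
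$$\nu=\tau h_f^{1-p}\mu(f,\cdot),\qquad \omega=\tau h_{K_f}^{1-p}\sigma(f,\cdot)\qquad\text{if }p<1.$$

As for convex bodies [CW, HLYZ], the support functions are placed on the side where their exponent is positive. With $\lambda>0$ defined by $\lambda^{p-1}=\tau J(f)$, the equations read
$$m_f=(H_f/\lambda)^{p-1}\gamma\qquad(p>1),\tag{4.1}$$
$$\gamma=(H_f/\lambda)^{1-p}m_f\qquad(p<1).\tag{4.2}$$

By Theorem 3.1, condition (1.1) is necessary for a solution with $o\in\operatorname{int}K_f$, and we assume it in this section.

**Theorem 4.2.** *Let $p>1$ and assume (1.1). Problem 4.1 has a solution if and only if*
$$\gamma(\{\langle\theta,y\rangle>0\})>0\quad\text{for all }\theta\in S^{n-1}.\tag{4.3}$$
*In that case the following hold.*

*i) For each $\lambda>0$, equation (4.1) has exactly one solution $f_\lambda\in\mathrm{LC}_o$, which is even if $\gamma$ is even. The map $\lambda\mapsto f_\lambda$ is continuous, and $J(f_\lambda)$ is strictly increasing.*

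*ii) If $p\ge n+1$, then $f_\lambda\in\mathrm{LC}_{(o)}$ for all $\lambda$. For each $1<p<n+1$ this fails for some $\gamma$.*

*iii) Every sufficiently small $\tau>0$ occurs in Problem 4.1. If $\omega=0$ and $\int|y|^n\,d\nu<\infty$, there is $\tau_*\in(0,\infty)$ such that there are at least two solutions for $0<\tau<\tau_*$, at least one for $\tau=\tau_*$, and none for $\tau>\tau_*$.*

Part ii) is the counterpart of the threshold $p\ge n$ for convex bodies [CW, HLYZ]. Part iii) resembles the behaviour of the Gaussian Minkowski problem [HXZ].

For $f\in\mathrm{LC}$ define
$$W(f)=\frac1p\int(H_f)_+^p\,d\gamma,\qquad \Phi_\lambda(f)=\lambda^{1-p}W(f)-\log J(f).$$
If $f$ has compact support, then $|H_f|\le C|z|$ on $X$, so $\Phi_\lambda(f)$ is finite. The next two lemmas assume (1.1) and (4.3).

**Lemma 4.3.** *If $\lambda_k\to\lambda>0$ and $\sup_k\Phi_{\lambda_k}(f_k)<\infty$, then along a subsequence $f_k\to f\in\mathrm{LC}$ and $\Phi_\lambda(f)\le\liminf\Phi_{\lambda_k}(f_k)$. In particular, $\Phi_\lambda$ attains its minimum on $\mathrm{LC}$.*

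*Proof.* For $\xi=(x,t)$, let $\Gamma(\xi)=\int\langle\xi,z\rangle_+\,d\gamma$. This function is continuous and positively $1$-homogeneous. By (4.3) and $\nu\ne0$, it is positive when $\xi\ne0$ and $t\ge0$. So there is $\varepsilon\in(0,1)$ such that $\Gamma(\xi)\ge\varepsilon|\xi|$ whenever $t\ge-\varepsilon|x|$. It follows that
$$t+\varepsilon|x|\le2\Gamma(\xi)/\varepsilon\qquad\text{for all }\xi.$$
If $\xi\in P_f$, then $\Gamma(\xi)\le\int(H_f)_+d\gamma\le CW(f)^{1/p}$. Therefore
$$f(x)\le\exp\big(CW(f)^{1/p}-\varepsilon|x|\big),\qquad\log J(f)\le CW(f)^{1/p}+C.$$

Since $p>1$, the bound on $\Phi_{\lambda_k}(f_k)$ forces $W(f_k)$ to be bounded. Also $\log J(f_k)\ge-\Phi_{\lambda_k}(f_k)$ is bounded below. Lemma 2.3 and Fatou's lemma finish the proof. ∎

**Lemma 4.4.** *Every minimizer $f$ of $\Phi_\lambda$ lies in $\mathrm{LC}_o$ and solves (4.1).*

*Proof.* The closed convex hull of $P_f\cup\{0\}$ equals $P_{\tilde f}$ for some $\tilde f\in\mathrm{LC}$, and $H_{\tilde f}=(H_f)_+$. If $0\notin P_f$, then $W(\tilde f)=W(f)$ and $J(\tilde f)>J(f)$, contradicting minimality. So $f\in\mathrm{LC}_o$.

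Put $m=(H_f/\lambda)^{p-1}\gamma$. Since $H_f$ and $|z|$ belong to $L^p(\gamma)$, Hölder's inequality gives $m\in\mathcal M$.

Let $g\in\mathrm{LC}$ have compact support. For $0<t<1$, let $f_t\in\mathrm{LC}$ be the Asplund combination with $H_{f_t}=(1-t)H_f+tH_g$. The Prékopa–Leindler inequality gives
$$\log J(f_t)\ge(1-t)\log J(f)+t\log J(g).$$
Insert this in $\Phi_\lambda(f_t)\ge\Phi_\lambda(f)$, divide by $t$, and let $t\to0^+$. As $H_f,H_g\in L^p(\gamma)$, we obtain
$$\int H_g\,dm-\log J(g)\ge\int H_f\,dm-\log J(f).\tag{4.4}$$
The right side is finite. The inequality extends to every $g\in\mathrm{LC}$, because $H_{g\chi_{B_R}}\le H_g$ and $J(g\chi_{B_R})\to J(g)$ as $R\to\infty$.

Taking $g=f^\xi$ for arbitrary $\xi$ shows that $\int z\,dm=(o,1)$. Suppose $m$ were concentrated on $\{\langle\theta,y\rangle=0\}$. For $g=\chi_{B_1+[-R\theta,R\theta]}$, the left side of (4.4) would tend to $-\infty$ as $R\to\infty$. Hence $m\in\mathcal M_a$.

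By Theorem 2.1, $m=m_g$ for some $g\in\mathrm{LC}$. For this $g$, inequality (2.5) with $f$ and $g$ interchanged is the reverse of (4.4). So equality holds, $f=g^\xi$ for some $\xi$, and $m_f=m$. ∎

*Proof of Theorem 4.2.* If (4.1) holds and (4.3) fails for $\theta$, then $m_f$ is concentrated on $\{\langle\theta,y\rangle\le0\}$. This is impossible for a member of $\mathcal M_a$. Conversely, under (4.3), Lemmas 4.3 and 4.4 give a solution for every $\lambda$.

i) Let $f,g\in\mathrm{LC}_o$ solve (4.1) with the same $\lambda$. By (2.4), $H_f,H_g\in L^p(\gamma)$. Two applications of (2.5) give
$$\int(H_g-H_f)\,dm_g\le\log\frac{J(g)}{J(f)}\le\int(H_g-H_f)\,dm_f.$$
Hence $\int(H_g-H_f)(H_g^{p-1}-H_f^{p-1})\,d\gamma\le0$, and so $H_f=H_g$ $\gamma$-almost everywhere. Then $m_f=m_g$, so $g=f^\xi$, and (2.2) and (2.3) give $\xi=0$. This proves uniqueness, and evenness follows from it.

In particular, $f_\lambda$ is the only minimizer of $\Phi_\lambda$. If $\lambda_k\to\lambda$, then
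$$\Phi_{\lambda_k}(f_{\lambda_k})\le\Phi_{\lambda_k}(f_\lambda)\to\Phi_\lambda(f_\lambda).$$
By Lemma 4.3, every subsequence of $f_{\lambda_k}$ has a further subsequence converging to a minimizer of $\Phi_\lambda$, that is, to $f_\lambda$. This proves continuity.

Let $\lambda<\lambda'$. Equation (4.1) gives $\int h_{f_\lambda}^{p-1}d\nu=\lambda^{p-1}$, so $f_\lambda\ne f_{\lambda'}$. Multiply the inequalities $\Phi_\lambda(f_\lambda)<\Phi_\lambda(f_{\lambda'})$ and $\Phi_{\lambda'}(f_{\lambda'})<\Phi_{\lambda'}(f_\lambda)$ by $\lambda^{p-1}$ and $(\lambda')^{p-1}$ respectively, and add. The terms in $W$ cancel, leaving $J(f_\lambda)<J(f_{\lambda'})$.

ii) Let $f=f_\lambda$. By (4.1), $H_f>0$ holds $m_f$-almost everywhere, and
$$\int|z|^pH_f^{1-p}\,dm_f\le\lambda^{1-p}\int|z|^p\,d\gamma<\infty.$$
At $\xi=(x,t)\in\partial P_f$ we have $H_f(\mathbf n(\xi))=\langle\xi,\mathbf n(\xi)\rangle\le|\xi|$. So (2.1) gives
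$$\int_{\partial P_f}|\xi|^{1-p}e^t\,d\mathcal H^n<\infty.$$
Locally, $\partial P_f$ is a Lipschitz graph over an $n$-dimensional ball. If $0\in\partial P_f$ and $p-1\ge n$, the integral therefore diverges. Hence $0\in\operatorname{int}P_f$ when $p\ge n+1$.

For $1<p<n+1$, choose $1<\beta<n/(p-1)$, and let $f=e^{-\varphi}$ with $\varphi(x)=|x|+|x|^\beta$. Then $h_f(\nabla\varphi(x))=(\beta-1)|x|^\beta$. So $\nu=\mu_p(f,\cdot)$ is finite and has moments of all positive orders. The function $f$ solves Problem 4.1 for $(\nu,0)$, but $f(o)=1$.

iii) The solutions with a given $\tau$ correspond one-to-one to the roots of $\tau(\lambda)=\tau$, where
$$\tau(\lambda)=\lambda^{p-1}/J(f_\lambda)$$
is positive and continuous. It suffices to show that $\tau(\lambda)\to0$ as $\lambda\to\infty$ and, under the additional hypotheses, as $\lambda\to0$. One then takes $\tau_*=\max_\lambda\tau(\lambda)$.

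By minimality, every $g\in\mathrm{LC}$ satisfies
$$\log J(f_\lambda)\ge-\Phi_\lambda(f_\lambda)\ge\log J(g)-\lambda^{1-p}W(g).\tag{4.5}$$
For $g=e^{\varepsilon\lambda}\chi_{B_1}$ we have $W(g)\le C(\varepsilon^p\lambda^p+1)$, with $C$ independent of $\varepsilon$ and $\lambda$. Fixing $\varepsilon$ small gives $\log J(f_\lambda)\ge\varepsilon\lambda/2-C$ for $\lambda\ge1$. This proves the first limit.

For the second, take $g=e^{-R|x|}\chi_{B_{1/R}}$. Then $J(g)=c_nR^{-n}$ with $c_n>0$, and $h_g=(|y|/R-1)_+$. Since $\omega=0$, for $R\geq 1$ we have
$$pR^nW(g)\le\int_{|y|>R}|y|^{\max\{p,n\}}\,d\nu,$$
which tends to $0$ as $R\to\infty$. Fix $\varepsilon>0$ and put $R^n=\varepsilon\lambda^{1-p}$. Then (4.5) gives $\limsup_{\lambda\to0}\tau(\lambda)\le\varepsilon/c_n$, and $\varepsilon$ is arbitrary. ∎

## 5 The $L_p$ Minkowski problem for pairs of measures: $p<1$

For $p<1$ the convexity used in Section 4 is lost, so we pass to a minimization over measures. We do not treat degenerate data, nor $\omega\ne0$ when $p\le0$, and we make no uniqueness claim.

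**Theorem 5.1.** *Let $p<1$ and let $\gamma=(\nu,\omega)$ be non-degenerate, with $\omega=0$ if $p\le0$. Problem 4.1 has a solution if and only if (1.1) holds. In that case (4.2) has a solution in $\mathrm{LC}_o$ for every $\lambda>0$ if $0<p<1$, and for all sufficiently large $\lambda$ if $p\le0$. The solution can be chosen even if $\gamma$ is even.*

The proof needs three lemmas. For $m\in\mathcal M_a$, let
$$E(m)=\inf_{g\in\mathrm{LC}}\Big\{\int H_g\,dm-\log J(g)\Big\}.$$
This is the optimal value of the variational problem in [CK, FR]. By Theorems 2.1 and 2.2, the infimum is attained at each $g$ with $m_g=m$. Introduce the norm
$$N_m(x)=\int\langle x,y\rangle_+\,dm=\frac12\int|\langle x,y\rangle|\,dm,$$
and set
$$a(m)=\min\{1,\min_{S^{n-1}}N_m\},\qquad A(m)=\max\{1,\max_{S^{n-1}}N_m\}.$$
Then $\int|z|\,dm\le3nA(m)$. So a sequence in $\mathcal M_a$ on which $1/a$ and $A$ are bounded has a subsequence converging in $\mathcal M_a$.

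**Lemma 5.2.** *The functional $E$ is lower semi-continuous on $\mathcal M_a$, and*
$$E(m)\ge n\log a(m)+\log A(m)-C_n.$$

*Proof.* Choose $g$ with $m_g=m$ and $\max g=g(o)=1$. Then $H_g\ge0$, so $E(m)\ge-\log J(g)$. If $g(x)>0$, then
$$H_g(y,s)\ge\big(\langle x,y\rangle+s\log g(x)\big)_+\ge\langle x,y\rangle_++s\log g(x).$$
Integrating and using (2.4), we get
$$g(x)\le e^{n-N_m(x)}.\tag{5.1}$$

Choose orthonormal coordinates in which $N_m$ attains its maximum $A_0$ over $S^{n-1}$ at $e_1$. Since $N_m$ is the support function of an origin-symmetric body containing $\pm A_0e_1$,
$$N_m(x)\ge\max\{A_0|x_1|,\ a(m)|x_2|,\dots,a(m)|x_n|\}.$$
Also $A_0\ge a(m)A(m)$. So (5.1) gives $J(g)\le C\,a(m)^{-n}A(m)^{-1}$, which proves the estimate.

Now let $m_k\to m$ in $\mathcal M_a$ with $E(m_k)\to\ell<\infty$, and choose $g_k$ for $m_k$ as above. The norms $N_{m_k}$ converge to $N_m$ uniformly on $S^{n-1}$, and $J(g_k)\ge e^{-E(m_k)}$. By (5.1) and Lemma 2.3, a subsequence of $g_k$ converges to some $g\in\mathrm{LC}$.

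Let $(\xi_i)$ be dense in $\operatorname{int}P_g$. For fixed $j$ and large $k$, the set $P_{g_k}$ contains $\xi_1,\dots,\xi_j$. Hence
$$\liminf_k\int H_{g_k}\,dm_k\ge\int\max_{i\le j}\langle\xi_i,z\rangle\,dm.$$
Letting $j\to\infty$ gives $\ell\ge\int H_g\,dm-\log J(g)\ge E(m)$. ∎

For the next two lemmas, assume the hypotheses of Theorem 5.1 and (1.1). Multiplying $\gamma$ by a constant only rescales $\lambda$, so we may also assume $\nu(\mathbb R^n)=1$.

Put $q=p/(p-1)$. Thus $q<0$ for $0<p<1$, and $0<q<1$ for $p<0$. For $r\ge0$, define
$$G(z,r)=\frac{1-r^q}{q}\quad(p\ne0),\qquad G(z,r)=-\log(|z|r)\quad(p=0),$$
with $G(z,0)=+\infty$ when $p\ge0$. The function $G(z,\cdot)$ is convex and decreasing, with derivative $-r^{1/(p-1)}$. For each $\varepsilon>0$,
$$G(z,r)+\varepsilon|z|r\ge-C_\varepsilon.\tag{5.2}$$

For $m\in\mathcal M$ with Lebesgue decomposition $m=\rho\gamma+m^\perp$, let
$$D(m)=\int G(z,\rho(z))\,d\gamma(z)\in(-\infty,+\infty].$$
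The functional $D$ is convex and non-increasing in $m$. If $D(m)<\infty$, then $D(m/2)<\infty$.

**Lemma 5.3.** *The functional $D$ is lower semi-continuous on $\mathcal M$.*

*Proof.* Let $m_k\to m$ and $D(m_k)\to\ell<\infty$. The densities $\rho_k$ are bounded in $L^1(\gamma)$. Komlós' theorem [K] states that an $L^1$-bounded sequence has a subsequence whose arithmetic means converge almost everywhere to an integrable function. Pass to such a subsequence, and denote the means by $\bar\rho_k$ and their limit by $\rho_\infty$.

The means $\bar m_k$ of the measures still converge to $m$, and $\limsup D(\bar m_k)\le\ell$ by convexity. Fatou's lemma gives $\int F\rho_\infty\,d\gamma\le\int F\,dm$ for all continuous positively $1$-homogeneous $F\ge0$. So $\rho_\infty\gamma\le m$, and hence $\rho_\infty\le\rho$ almost everywhere. By (5.2) and Fatou's lemma,
$$D(m)\le\int G(z,\rho_\infty)\,d\gamma\le\ell+\varepsilon\sup_k\int|z|\,dm_k.$$
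Let $\varepsilon\to0$. ∎

**Lemma 5.4.** *Let $\lambda>0$, and let $\lambda$ be sufficiently large if $p\le0$. There are $d\in(0,\infty]$ and $m\in\mathcal M_a$ with $D(m)<d$ such that $m$ minimizes $\Psi=E+\lambda D$ on $\{m'\in\mathcal M_a:D(m')\le d\}$. For $p<0$ one has $d\le\frac12$. If $\gamma$ is even, the same holds within the class of even measures.*

*Proof.* We first construct competitors. Suppose that $\int\rho\,d\nu=1$ and that $\rho\gamma\in\mathcal M$ is non-degenerate. Adding at most one atom on $S^{n-1}\times\{0\}$ produces a member of $\mathcal M_a$ and does not increase $D$. No atom is needed if $\rho\gamma$ is even.

- For $0\le p<1$, the choice $\rho=c|z|^{p-1}$ gives $D<\infty$.
- For $p<0$, the choice $\rho=\chi_{B_R}/\nu(B_R)$ is allowed for large $R$, and gives $D\to0$ as $R\to\infty$.

By Lemmas 5.2 and 5.3, a minimizer exists once $1/a$ and $A$ are bounded along minimizing sequences. We check this in three cases. In each, $m=\rho\gamma+m^\perp\in\mathcal M_a$ has $D(m)<\infty$, and we write $a=a(m)$, $A=A(m)$.

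*Case $0<p<1$.* Take $d=\infty$. Non-degeneracy and Hölder's inequality give, uniformly in $\theta\in S^{n-1}$,
$$c\le\int|\langle\theta,y\rangle|^p\,d\gamma\le\big(2N_m(\theta)\big)^p\Big(\int\rho^q\,d\gamma\Big)^{1-p}.$$
Hence $D(m)\ge ca^q-C$, and
$$\Psi(m)\ge n\log a+\lambda ca^q+\log A-C.$$
Since $q<0$, an upper bound for $\Psi$ bounds both $1/a$ and $A$.

In the remaining cases $\omega=0$ and $\nu$ is non-degenerate. By compactness of the sphere and Fatou's lemma, there are $\kappa,\delta\in(0,\frac12]$ with
$$\nu(\{|\langle\theta,y\rangle|>\delta\})\ge2\kappa\quad\text{for all }\theta\in S^{n-1}.\tag{5.3}$$

*Case $p=0$.* Take $d=\infty$ and $\lambda>n/\kappa$. Choose $R$ with $\nu(\mathbb R^n\setminus B_R)\le\min\{\kappa,1/(2\lambda)\}$. Let $\theta$ minimize $N_m$ on $S^{n-1}$, and let
$$U=\{y\in B_R:|\langle\theta,y\rangle|>\delta\}.$$
Then $\nu(U)\ge\kappa$, and $\int_U\rho\,d\nu\le\min\{1,2N_m(\theta)/\delta\}\le2a/\delta$.

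Define $w=a$ on $U$, $w=1$ on $B_R\setminus U$, and $w=A$ off $B_R$. Then
$$\int\log\frac{|z|\rho}{w}\,d\nu\le\int\frac{|z|\rho}{w}\,d\nu\le(1+R)\Big(\frac2\delta+1\Big)+3n.$$
So $D(m)\ge-\int\log w\,d\nu-C\ge\kappa\log\frac1a-\frac1{2\lambda}\log A-C$. Therefore
$$\Psi(m)\ge(\lambda\kappa-n)\log\frac1a+\frac12\log A-C,$$
which again bounds $1/a$ and $A$.

*Case $p<0$.* Here $G$ does not depend on $z$. The function $G(r)+r-1$ is non-negative, and it is at least some $\beta\in(0,1]$ on $[0,\frac12]$. As $\int\rho\,d\nu\le1$,
$$D(m)\ge\int\big(G(\rho)+\rho-1\big)\,d\nu\ge\beta\,\nu(\{\rho\le\tfrac12\})\ge0.$$

Take $d=\beta\kappa$. If $D(m)\le d$, then $\nu(\{\rho\le\frac12\})\le\kappa$, and (5.3) gives $a\ge\kappa\delta/4$. Thus $E(m)\ge\log A-C$, with $C$ independent of $\lambda$, and a minimizer $m$ exists.

Fix a competitor $m_0$ with $D(m_0)\le d/2$. Then $\lambda D(m)\le\lambda d/2+E(m_0)+C$, so $D(m)<d$ for large $\lambda$. ∎

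*Proof of Theorem 5.1.* Necessity needs proof only for $0<p<1$. In that case (4.2), Hölder's inequality and (2.4) give
$$\int|z|^p\,d\gamma\le\lambda^{p-1}\Big(\int|z|\,dm_f\Big)^p\Big(\int H_f\,dm_f\Big)^{1-p}<\infty.$$

For sufficiency, let $m=\rho\gamma+m^\perp$ be given by Lemma 5.4, and choose $f\in\mathrm{LC}$ with $m_f=m$. In the even case, take both $m$ and $f$ even. Define the convex functional
$$L(m')=\int H_f\,dm'+\lambda D(m'),\qquad m'\in\mathcal M.$$
It takes values in $(-\infty,\infty]$, since $H_f\ge-C|z|$, and $L(m)$ is finite.

*Step 1: $m$ minimizes $L$ on $\mathcal M_c$.* Let $m'\in\mathcal M_c$ with $L(m')<\infty$. In the even case, replace $m'$ by its even part, which does not increase $L$.

For small $t>0$, the measure $m_t=(1-t)m+tm'$ lies in $\mathcal M_a$ and satisfies $D(m_t)<d$. Using $f$ as a competitor in the definition of $E(m_t)$, we get
$$L(m)-\log J(f)=\Psi(m)\le\Psi(m_t)\le(1-t)L(m)+tL(m')-\log J(f).$$
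Hence $L(m')\ge L(m)$.

*Step 2: removing the constraint.* For $w\in\mathbb R^{n+1}$, let
$$v(w)=\inf\Big\{L(m'):m'\in\mathcal M,\ \int z\,dm'=w\Big\}.$$
The function $v$ is convex, and $v(o,1)=L(m)$ by Step 1.

For $|\zeta|\le\frac12$, the measure $m'=(1+\langle\zeta,z\rangle/|z|)\,m$ lies between $m/2$ and $3m/2$, so $L(m')<\infty$. Moreover,
$$\int z\,dm'=(o,1)+Q\zeta,\qquad Q=\int\frac{z\otimes z}{|z|}\,dm,$$
and $Q$ is positive definite by (2.3). Thus $v<\infty$ near $(o,1)$.

Being finite at this interior point of its domain, $v$ has a subgradient $\xi$ there. In the even case $v$ is invariant under $(y,s)\mapsto(-y,s)$, so by averaging we may take $\xi=(o,t_0)$. The subgradient inequality says that $m$ minimizes $L(m')-\int\langle\xi,z\rangle\,dm'$ on $\mathcal M$.

Replace $f$ by $f^{-\xi}$, also in the definition of $L$. By (2.2) we still have $m_f=m$, and now $m$ minimizes $L$ on all of $\mathcal M$.

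*Step 3: the Euler–Lagrange equation.* For each $z\in X$, adding a unit mass at $z$ gives $L(m)\le L(m+\delta_z)\le L(m)+H_f(z)$. So $H_f\ge0$, that is, $f\in\mathrm{LC}_o$. Comparing $m$ with $\rho\gamma$ then shows that
$$H_f=0\qquad m^\perp\text{-a.e.}\tag{5.4}$$

Let $U\subset X$ be a Borel set on which $|z|$ and $H_f$ are bounded. Compare $m$ with $m+t\chi_U\gamma$ and let $t\to0^+$. Monotone convergence gives
$$\int_UH_f\,d\gamma\ge\lambda\int_U\rho^{1/(p-1)}\,d\gamma.$$
In particular, $\rho>0$ holds $\gamma$-almost everywhere on $\{H_f<\infty\}$. If $\rho$ is also bounded away from zero on $U$, then small negative $t$ are allowed and give the reverse inequality. Therefore
$$H_f=\lambda\rho^{1/(p-1)}\qquad\gamma\text{-a.e. on }\{H_f<\infty\}.\tag{5.5}$$

*Step 4: $H_f$ is finite $\gamma$-almost everywhere.* Since $\int H_f\rho\,d\gamma<\infty$, it suffices to show that $\rho>0$ $\gamma$-almost everywhere. For $p\ge0$ this follows from $D(m)<\infty$.

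Let $p<0$, and suppose that $\rho=0$ on a bounded set $U\subset\mathbb R^n$ with $\nu(U)>0$. In the even case take $U$ symmetric. Let $m'\in\mathcal M_c$ be $\nu|_U/\nu(U)$ plus at most one atom on the sphere, and let $m_t=(1-t)m+tm'$. The density $\rho_t$ of $m_t$ satisfies
$$\int\rho_t^q\,d\nu=(1-t)^q\int\rho^q\,d\nu+t^q\nu(U)^{1-q}.$$
Hence $D(m_t)\le D(m)+Ct-ct^q$ for small $t$.

To estimate $E(m_t)$, use the competitor $g=f\chi_{B_R}$. For large $R$ it satisfies
$$H_g\le H_f,\qquad H_g\le CR|z|,\qquad \log J(g)\ge\log J(f)-Ce^{-cR}.$$
So $E(m_t)\le E(m)+CtR+Ce^{-cR}$. Taking $R$ to be a large multiple of $\log(1/t)$ gives
$$\Psi(m_t)\le\Psi(m)+Ct\log(1/t)-\lambda ct^q.$$
Since $0<q<1$, this contradicts the minimality of $m$ for small $t$.

Now (5.4) and (5.5) give $(H_f/\lambda)^{1-p}m_f=(H_f/\lambda)^{1-p}\rho\gamma=\gamma$, which is (4.2). ∎

We finish with the even problem studied in [FXY, R1].

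**Corollary 5.5.** *Let $p\in\mathbb R$ and let $\nu$ be an even nonzero finite Borel measure on $\mathbb R^n$. There are $\tau>0$ and an even, essentially continuous $f\in\mathrm{LC}$ with $f(o)>1$ and $\nu=\tau\mu_p(f,\cdot)$ on $\mathbb R^n$ if and only if $\nu$ satisfies (1.1) and is not concentrated on a proper linear subspace.*

*Proof.* An even $f\in\mathrm{LC}$ has $o\in\operatorname{int}K_f$ and $\max f=f(o)$. If $f$ is as in the statement, then (1.1) follows from Theorem 3.1. Also $(\nu,0)$ has the same null sets as $m_f$, so it is non-degenerate.

Conversely, normalize $\nu(\mathbb R^n)=1$. For $p=1$, take a large multiple of the even function provided by Theorem 2.1.

For $p\ne1$, let $\gamma=(\nu,0)$. It satisfies (4.3), being even and non-degenerate. Let $f$ be the even solution constructed in Theorem 4.2 or Theorem 5.1 for a large $\lambda>2n$. Put $\rho=(h_f/\lambda)^{p-1}$ and $q=p/(p-1)$. By (2.4),
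$$n+\log f(o)\ge\int H_f\,dm_f=\lambda\int\rho^q\,d\nu.$$
The last integral is at least $\frac12$ in every case:

- For $p>1$, apply Jensen's inequality with $q>1$ and $\int\rho\,d\nu=1$.
- For $0<p<1$, apply it with $q<0$ and $\int\rho\,d\nu\le1$.
- For $p=0$, the integral equals $1$.
- For $p<0$, it equals $1-qD(m_f)$, and $D(m_f)<\frac12$ by Lemma 5.4.

Hence $f(o)>1$, so $f\in\mathrm{LC}_{(o)}$ and $H_f>0$ on $X$. The equations of Problem 4.1 now give $\sigma(f,\cdot)=0$ and $\nu=\tau\mu_p(f,\cdot)$. ∎
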